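\documentclass[10pt,pra,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}

\title{The three-body correction to Tan's adiabatic sweep theorem for finite-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that, in the ground state of a dilute Bose gas with a bounded repulsive potential of finite range, the generalized adiabatic sweep theorem $p^4n_p=\cC\,U^2(p)/U^2(0)$ holds up to a term of third order in the density. We calculate this term from the zero-energy wave function of three particles. Universality is not assumed, and the estimates are uniform in the volume. The new term can never be absorbed into the contact $\cC$. It is strictly positive at the simple zeros of the scattering amplitude $U(p)$, where the two-body formula predicts no particles. The short-range pair distribution function is found to the same order.
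\end{abstract}
\maketitle

\section{Introduction}

Tan's relations \cite{Tan} connect two kinds of measurement on a cold gas: the occupation $n_p$ of states with large momentum, and the response of the energy $E$ to a slow change of the scattering length $a$. For zero-range forces both are governed by one number, the contact $\cC$. For bosons with a potential of arbitrary shape, Cherny \cite{Cherny} obtained
\begin{equation}\label{old}
p^4n_p=\cC\,\frac{U^2(p)}{U^2(0)},\qquad
\rho^2g(r)=\frac{\cC\,\varphi^2(r)}{16\pi^2a^2},\qquad
\cC=\frac{4\pi a^2}{L^3}\frac{\partial E}{\partial a}.
\end{equation}
Here $\hbar=2m=1$, $\rho$ is the density, $L^3$ the volume, $g$ the pair distribution function, $\varphi$ the two-body wave function at zero energy, and $U$ its off-shell scattering amplitude. The derivation combines the variational theorem of Ref.~\cite{CS} with the hypothesis that $E$ depends on the interaction only through $a$. It gives no estimate of the error.

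The same factorization had been derived for fermions in the zero-range regime \cite{ZL,WC}. Corrections to it are known for momenta well below the inverse range of the potential: the $p^{-6}$ and effective-range terms \cite{WC,EKP}, and the Efimov term for resonant bosons \cite{BKP}. In nuclei, departures from two-body factorization have been seen numerically \cite{nuclei}. The work closest to ours is Tan's study of the three-boson wave function at zero energy \cite{Tan3}, which includes formal expansions of the energy and the momentum distribution in a large box.

Rigorous results in the thermodynamic limit include the leading term of the energy \cite{Dyson,LY} and the Lee--Huang--Yang term of order $\rho^{5/2}$ \cite{LHY}. A recent preprint \cite{OAI} establishes Bogoliubov's momentum distribution for hard spheres, to leading order and at momenta of order $\sqrt{\rho a}$. Tan's tail has also been proved within Lieb's simplified equation \cite{CJL}. These results do not determine the order $\rho^3$ of $n_p$ at momenta comparable to the inverse range.

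In this paper we determine that order. Our main results are Eqs.~(\ref{mainn}) and (\ref{maing}). They show that the relations (\ref{old}), with the exact contact, have no corrections of the Lee--Huang--Yang order $\rho^{5/2}$ or of Wu's order $\rho^3\ln\rho$ \cite{Wu}. They also give the correction of order $\rho^3$, at which the first of these relations fails for every potential considered.

The idea is to study the vector obtained by removing $k$ particles from the ground state at prescribed points. It obeys a $k$-body Schr\"odinger equation with two additional terms. One is the Hamiltonian of the remaining gas, which commutes with the $k$-body Hamiltonian and is bounded below by $-O(\rho)$. The other is the interaction with that gas, which becomes small after spatial averaging. The only many-body energy asymptotics needed is Dyson's leading-order upper bound.

Section~\ref{sec:few} treats the few-body problem and defines the functions that enter the correction. In Sec.~\ref{sec:many} we state and prove the many-body relations. Their scope is discussed in the Conclusion.

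\section{The zero-energy problem for two and three particles}\label{sec:few}

\subsection{Definitions}

The potential $V\ge0$ is bounded, radial, and not zero almost everywhere. It vanishes for $|r|>1$, which fixes the unit of length. Constants $C$ may change from line to line and never depend on $\rho$ or $L$. We write $\jb{x}=(1+x^2)^{1/2}$ and $\hat f(p)=\int e^{-ip\cdot x}f(x)dx$. Transforms of non-integrable functions are distributions and are used only at $p\ne0$. The kernel of $e^{s\Delta}$, in any dimension, is $G_s$. In the symbol $O_*$ the constant may grow polynomially with those spatial arguments that are not displayed in it.

Let $h_k=-\Delta+V_k$ on $\mathbb{R}^{3k}$, where $V_k=\sum_{i<j}V(x_i-x_j)$. The zero-energy solution is
\begin{equation}\label{phik}
\varphi_k(\bx)=\lim_{t\to\infty}(e^{-th_k}1)(\bx)=\mathbb{E}_{\bx}\exp\Big(-\int_0^\infty V_k\,ds\Big),
\end{equation}
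with the average taken over Brownian paths generated by $\Delta$. Since $G_s*V_k\le C(1+s)^{-3/2}$,
\begin{equation}\label{trans}
\mathbb{E}_{\bx}\int_t^\infty V_k\,ds\le C(1+t)^{-1/2}.
\end{equation}
Jensen's inequality then gives $1/C\le\varphi_k\le1$.

For a pair $\bx=(x_1,x_2)$ we put $X=(x_1+x_2)/2$ and $r=x_1-x_2$, so that $h_2=-\frac12\Delta_X+h$ with $h=-2\Delta_r+V$. Then $\varphi_2=\varphi(r)=1+\psi(r)$, where $\psi=-a/|r|$ for $|r|>1$, and
\begin{equation}\label{two}
U=\widehat{V\varphi},\qquad \hat\psi(p)=-\frac{U(p)}{2p^2},\qquad
U(0)=8\pi a=\int\big(2|\nabla\psi|^2+V\varphi^2\big).
\end{equation}
With a third particle at $z$ we define
\begin{gather*}
w(\bx,z)=V(x_1-z)+V(x_2-z),\qquad \varphi_3(\bx,z)=\varphi(r)\,[1-M(\bx,z)],\qquad M_0(z)=M(0,z),\\
\psi_3(\bx,z)=\varphi_3(\bx,z)-1-\psi(r)-\psi(x_1-z)-\psi(x_2-z).
\end{gather*}
Let $\eta$ be the regular radial solution of
\begin{equation}\label{eta}
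h\eta=16\pi a\,\varphi-\int w\,\varphi_3\,dz,\qquad \eta(0)=0.
\end{equation}
The source is bounded, so $\eta=O(r^2)$. An equation of this form, with a different coefficient of $\varphi$, occurs in Ref.~\cite{Tan3}. Taking $\bx=(r/2,-r/2)$, we also set
\begin{equation}\label{JTheta}
J(r)=\int\big[M^2(\bx,z)-M_0^2(z)\big]dz,\qquad
\Theta(p,r)=\int e^{-ip\cdot z}\psi_3(\bx,z)\,dz .
\end{equation}
The corrections to Eqs.~(\ref{old}) will be expressed through
\begin{align}
d(r)&=J(r)+2\eta(r)/\varphi(r),\label{ddef}\\
R(p)&=2\hat\psi(p)\hat\eta(p)+\lim_{\ell\to\infty}\int_{|r|<\ell}\Big[\tfrac12\Theta^2(p,r)-\hat\psi^2(p)M_0^2(r)\Big]dr .\label{Rdef}
\end{align}
The rest of this section shows that these functions are well defined and derives the properties needed later.

\subsection{The propagator of a pair}

The kernel $P_s(\bx,\by)=\varphi_2^{-1}(\bx)e^{-sh_2}(\bx,\by)\varphi_2(\by)$ has unit integral over $\by$. Its generator is
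\[
\cL=-\varphi_2^{-1}h_2\varphi_2=\tfrac12\Delta_X+\cL_r,\qquad \cL_r=2\varphi^{-2}\nabla_r\cdot\varphi^2\nabla_r .
\]
The kernel of $e^{-sh}$ is at most $G_{2s}$. For a non-negative self-adjoint operator, a Gaussian bound valid for all $s>0$ passes to the time derivative of the kernel with an extra factor $1/s$ \cite{heat}. Hence
\begin{equation}\label{gauss}
P_s(\bx,\by)+s|\partial_sP_s(\bx,\by)|\le CG_{Cs}(\bx-\by),
\end{equation}
and the same holds for $e^{-sh}$.

We apply $P_s$ only to functions symmetric in the two particles. We may therefore replace it by $G_{s/2}(X-X')q_s(r,r')$, where
\[
q_s(r,r')=\frac{\alpha(r)\varphi(r')}{\varphi(r)},\qquad \alpha(r)=\tfrac12\big[e^{-sh}(r,r')+e^{-sh}(-r,r')\big].
\]
For $s\ge1$ and $|r|\le\sqrt s$,
\begin{equation}\label{qest}
|q_s(r,r')-q_s(0,r')|\le C\jb{r}^{3/2}s^{-3/4}\,\Gamma,\qquad \Gamma=G_{Cs}(r').
\end{equation}

To prove this, note that $|\alpha|\le C\Gamma$ and $|h\alpha|\le C\Gamma/s$ for $|r|\le2\sqrt s$. Put $\mathcal{G}=(-2\Delta)^{-1}$ and $\beta=\alpha+\mathcal{G}V\alpha$. The function $\beta$ is even, and in the same ball it obeys $|\beta|\le C\Gamma$ and $-2\Delta\beta=h\alpha$. The interior $C^{1,1/2}$ estimate for Poisson's equation gives $|\beta(r)-\beta(0)|\le C\Gamma|r|^{3/2}s^{-3/4}$ for $|r|\le\sqrt s$.

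Because $\varphi+\mathcal{G}V\varphi=1$, the function $e=\alpha-\beta(0)\varphi$ satisfies $e+\mathcal{G}Ve=\beta-\beta(0)$. We multiply by $Ve$, integrate, and use $\mathcal{G}\ge0$ to find $\int Ve^2\le\int V[\beta-\beta(0)]^2\le C\Gamma^2s^{-3/2}$. The Schwarz inequality yields $|\mathcal{G}Ve|\le C\Gamma s^{-3/4}$. Thus $|e|\le C\Gamma\jb{r}^{3/2}s^{-3/4}$, which implies Eq.~(\ref{qest}).

For all $s>0$ it follows that
\begin{equation}\label{lip}
|P_s(\bx,\by)-P_s(0,\by)|\le C\jb{\bx}(1+s)^{-1/2}\sum_{\bx'}G_{Cs}(\by-\bx'),
\end{equation}
where $\bx'$ takes the values $0$, $(x_1,x_2)$, and $(x_2,x_1)$. One uses Eq.~(\ref{qest}) and the explicit factor $G_{s/2}$ for $s\ge4\jb{\bx}^2$, and Eq.~(\ref{gauss}) otherwise.

\subsection{A pair and a distant particle}

By Eq.~(\ref{phik}), $e^{-t(h_2-\Delta_z)}\varphi_3\to\varphi_2$ as $t\to\infty$. Duhamel's formula for $h_3=h_2-\Delta_z+w$ therefore gives
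\begin{equation}\label{Mrep}
M(\bx,z)=\int_0^\infty\!ds\iint P_s(\bx,\by)\,G_s(z-z')\,w(\by,z')\frac{\varphi_3(\by,z')}{\varphi_2(\by)}\,d\by\,dz'.
\end{equation}
The factor $w$ keeps $z'$ within unit distance of $y_1$ or $y_2$. Together with Eq.~(\ref{gauss}), this implies
\begin{equation}\label{Mbound}
0\le M(\bx,z)\le C\jb{z-x_1}^{-1}+C\jb{z-x_2}^{-1}.
\end{equation}
Let $\tM(z)$ be the part $s\ge1$ of the integral (\ref{Mrep}) at $\bx=0$. It is smooth and radial, and
\begin{gather}
|\nabla^j\tM(z)|\le C_j\jb{z}^{-1-j},\label{symbol}\\
M(\bx,z)=\tM(z)-X\cdot\nabla\tM(z)+O_*(\jb{z}^{-5/2}).\label{Masym}
\end{gather}
The first bound holds because the $j$th derivative of the integrand over $s$ is at most $Cs^{-j/2}G_{Cs}(z)$. For the second, take $X=0$. By Eq.~(\ref{qest}), the times $s\ge\jb{r}^2$ contribute at most $C\jb{r}^{3/2}\int_1^\infty s^{-3/4}G_{Cs}(z)ds=O_*(\jb{z}^{-5/2})$ to $|M-\tM|$. The earlier times contribute at most $C\jb{r}^2\exp(-z^2/C\jb{r}^2)$. Translation and Taylor's formula give the case $X\ne0$.

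The gradient term in Eq.~(\ref{Masym}) cannot be absorbed into the remainder:
\begin{equation}\label{nondeg}
\nabla\tM(z)\ \text{is not}\ O(|z|^{-5/2}).
\end{equation}
Otherwise $M_0=O(|z|^{-3/2})$, and $\int M_0e^{-z^2/\ell^2}dz=O(\ell^{3/2})$ for large $\ell$. But in Eq.~(\ref{Mrep}) each time $s\le\ell^2$ contributes at least $1/C$ to this integral, so it is at least $\ell^2/C$.

Equation (\ref{Masym}) shows that the integral for $J$ converges absolutely. With $I_\ell=\int_{|z|<\ell}M_0^2$, we have for any centre $y$
\begin{equation}\label{shift}
\int_{|z-y|<\ell}M^2(\bx,z)\,dz-I_\ell\to J(r)\qquad(\ell\to\infty),
\end{equation}
and the left side is $O_*(1)$ uniformly in $\ell$. For $y=X$ this is the definition of $J$. Moving the centre exchanges two regions of equal volume $O_*(\ell^2)$, on which $M^2=\tM^2(\ell)+O_*(\ell^{-3})$.

\subsection{Properties of the function $R(p)$}

The limit in Eq.~(\ref{Rdef}) exists locally uniformly in $p\ne0$, and $R$ is continuous there. Moreover,
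\begin{gather}
R(p)=-256\pi^3a^3p^{-6}+O(|p|^{-11/2})\qquad(p\to0),\label{smallp}\\
R(p_0)=\tfrac12\int\Theta^2(p_0,r)\,dr>0\quad\text{at every simple zero $p_0$ of $U$}.\label{node}
\end{gather}

For the proof let $p$ stay in a bounded set and put $\vartheta=p\cdot r/2$. The transform of $\varphi_3(r/2,-r/2,z)$ in $z$ is $\hat\varphi_3=\Theta+2\hat\psi\cos\vartheta$. Transforming Eq.~(\ref{Mrep}), we find
\begin{equation}\label{res}
\hat\varphi_3(p,\cdot)=-\big(\tfrac32p^2+h\big)^{-1}U_3(p,\cdot),
\end{equation}
where $U_3$ is the transform of $w\varphi_3$. We use the symmetry of $\varphi_3$ and apply Eq.~(\ref{Masym}) to the interacting pair:
\begin{align}
U_3(p,r)&=2\int(V\varphi)(y)\cos(p\cdot y+\vartheta)\,[1-M((0,y),-r)]\,dy\nonumber\\
&=2U\cos\vartheta\,[1-\tM(r)]-\sin\vartheta\;\nabla U\cdot\nabla\tM(r)+O(\jb{r}^{-5/2}).\label{U3}
\end{align}
In particular, $\Theta$ is real and continuous in $p\neq0$.

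The resolvent in Eq.~(\ref{res}) is dominated by the free Yukawa kernel. It maps $\jb{r}^{-5/2}$ to $O(p^{-2}\jb{r}^{-5/2})$, and $|r|^{-1}$ to $O(\min\{|p|^{-1},p^{-2}|r|^{-1}\})$. Consider the functions
\[
Q=2\hat\psi\cos\vartheta\,(1-\tM)-\sin\vartheta\;\nabla\hat\psi\cdot\nabla\tM,\qquad Q_0=2\hat\psi\cos\vartheta\;\varphi .
\]
Differentiation, with $U=-2p^2\hat\psi$ and $|\sin\vartheta|\le|p||r|$, gives
\[
(\tfrac32p^2+h)Q=-U_3+O(p^{-2}\jb{r}^{-5/2}),\qquad (\tfrac32p^2+h)Q_0=-U_3+O(\jb{r}^{-1}).
\]
Therefore
\begin{gather}
\Theta=-2\hat\psi\cos\vartheta\;\tM-\sin\vartheta\;\nabla\hat\psi\cdot\nabla\tM+O(p^{-4}\jb{r}^{-5/2}),\label{Th1}\\
\hat\varphi_3=2\hat\psi\cos\vartheta\;\varphi+O(\min\{|p|^{-1},p^{-2}|r|^{-1}\}).\label{Th2}
\end{gather}

By Eq.~(\ref{Th1}), the integrand in Eq.~(\ref{Rdef}) at $|r|\ge1$ equals
\[
\hat\psi^2\tM^2\cos(p\cdot r)+\hat\psi\tM\sin(p\cdot r)\,\nabla\hat\psi\cdot\nabla\tM+O\big(p^{-6}|r|^{-7/2}+p^{-8}|r|^{-5}\big).
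\]
Angular integration turns the cosine into $\sin(|p||r|)/(|p||r|)$, after which we integrate once by parts in $|r|$. In the second term it produces a factor $O(1/|p||r|)$. The region $|r|>\ell\ge1$ thus contributes $O(p^{-6}\ell^{-1/2}+p^{-8}\ell^{-2})$, which proves the convergence. By Eq.~(\ref{Th2}), the region $|r|<\ell$ contributes $O(p^{-4}\ell)$. The choice $\ell=|p|^{-3/2}$ shows that the limit in Eq.~(\ref{Rdef}) is $O(|p|^{-11/2})$ as $p\to0$.

Next, Eq.~(\ref{eta}) gives
\[
2p^2\hat\eta=16\pi a\hat\psi-2\int V(y)\cos(p\cdot y/2)\,\hat\varphi_3(p,y)\,dy-\widehat{V\eta}.
\]
The right side is continuous for $p\neq0$, and by Eq.~(\ref{Th2}) it equals $-16\pi a\hat\psi+O(1/|p|)$. This proves the continuity of $R$ and Eq.~(\ref{smallp}).

At a simple zero, $\hat\psi=0$ and $\nabla\hat\psi\ne0$. On every large sphere there is a direction of $r$ for which $|\sin\vartheta\,\nabla\hat\psi\cdot\nabla\tM|\ge|\nabla\tM|/C$. If $\Theta(p_0,\cdot)$ vanished identically, Eq.~(\ref{Th1}) would contradict Eq.~(\ref{nondeg}). This proves Eq.~(\ref{node}).

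As an example, take the square barrier $V=2\varkappa^2$ for $|r|\le1$. Then
\[
U(p)=\frac{8\pi\varkappa^2}{p^2+\varkappa^2}\Big(\frac{\sin p}{p}-\frac{\tanh\varkappa}{\varkappa}\cos p\Big).
\]
The zeros solve $\tan p=p\tanh\varkappa/\varkappa$. There are infinitely many, and all are simple because $\tanh\varkappa<\varkappa$.

\section{The adiabatic sweep theorem to third order in the density}\label{sec:many}

\subsection{The relations}

Let $\Psi>0$ be the normalized ground state, with energy $E_N$, of
\[
H=-\sum_i\Delta_i+\sum_{i<j}V(x_i-x_j)
\]
for $N$ bosons in a periodic cube of side $L$, and let $\rho=N/L^3$. The field operator is $b(x)$, and $n_p$ is the mean occupation of the plane wave with momentum $p$. We define $\rho^2g(r)$ as the average of $\|b(r)b(0)\Psi\|^2$ over the directions of $r$.

A sweep is a variation $V\to V+\lambda V'$, with $V'$ bounded, radial, of finite range, and such that $\int V'\varphi^2\ne0$. The Hellmann--Feynman theorem and the variational formula $8\pi\,\partial_\lambda a=\int V'\varphi^2$ \cite{CS} give the exact contact
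\begin{equation}\label{contact}
\cC=\frac{4\pi a^2}{L^3}\,\frac{\partial_\lambda E_N}{\partial_\lambda a}\bigg|_{\lambda=0}
=16\pi^2a^2\,\frac{\int V'\rho^2g}{\int V'\varphi^2}.
\end{equation}
We put $\bar d=\int V'\varphi^2d\big/\!\int V'\varphi^2$.

\medskip
\noindent\textbf{Theorem.} \emph{As $\rho\to0$, uniformly in $L\ge1/\rho$,}
\begin{align}
n_p&=\frac{\cC}{p^4}\frac{U^2(p)}{U^2(0)}+\rho^3\big[R(p)-\bar d\,\hat\psi^2(p)\big]+o(\rho^3),\label{mainn}\\
\rho^2g(r)&=\varphi^2(r)\Big\{\frac{\cC}{16\pi^2a^2}+\rho^3\big[d(r)-\bar d\,\big]\Big\}+o(\rho^3),\label{maing}
\end{align}
\emph{and $\cC=16\pi^2a^2\rho^2[1+o(1)]$. Equation (\ref{maing}) holds at every fixed $r$. Equation (\ref{mainn}) means that, for every radial $\chi\in C_c^\infty(\mathbb{R}^3\setminus\{0\})$, the sum $L^{-3}\sum_p\chi(p)n_p$ equals the integral of the right side against $\chi(p)dp/(2\pi)^3$.}
\medskip

The uniformity in $L$ allows the thermodynamic limit to be taken first.

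By Eq.~(\ref{smallp}), $R$ is never a multiple of $\hat\psi^2$. Hence no definition of the contact makes the first relation (\ref{old}) accurate to $o(\rho^3)$. At a simple zero of $U$ that relation predicts $n_p=0$, whereas the coefficient of $\rho^3$ is the positive number (\ref{node}).

As a check, Bogoliubov's distribution has the large-momentum expansion $16\pi^2a^2\rho^2p^{-4}-256\pi^3a^3\rho^3p^{-6}+\cdots$, in agreement with Eq.~(\ref{smallp}).

Let $c=\rho^2g(0)/\varphi^2(0)$. We shall prove that $c=\rho^2[1+o(1)]$ and
\begin{gather}
\rho^{-3}\big[\rho^2g(r)/\varphi^2(r)-c\big]\to d(r),\quad\text{the left side being }O_*(1),\label{goalg}\\
n_p=c\,\hat\psi^2(p)+\rho^3R(p)+o(\rho^3).\label{goaln}
\end{gather}
Equations (\ref{contact}) and (\ref{goalg}) give $\cC=16\pi^2a^2(c+\rho^3\bar d)+o(\rho^3)$, and the theorem follows.

It is enough to work along an arbitrary sequence with $\rho\to0$ and $L\ge1/\rho$. We write $\xi=\rho^{-1/2}$, extend functions on the cube periodically, and put $b(f)=\int_{\mathbb{R}^3}f(x)b(x)dx$. All vectors are real.

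Periodic images of $V_k$ and of the test functions will be omitted. The test functions are Schwartz functions, and the heat kernels have times $O(\xi^2)$ and starting points $|\bx|\le\rho^{-3/4}\ll L$. By the bound (\ref{ruelle}) below, whose proof takes place in the periodic cube, the images contribute less than any power of $\rho$. At more distant points only that bound is used.

\subsection{Bounds on the correlation functions}

Define $\Phi_k(\bx)=b(x_1)\cdots b(x_k)\Psi$ and $K=H-E_N$. Since $V$ is bounded, $\Psi\in W^{2,q}$ for all finite $q$, so $\Phi_k$ is a continuously differentiable vector-valued function. The Schr\"odinger equation reads
\begin{equation}\label{eqPhi}
\big[h_k+K+W(\bx)\big]\Phi_k(\bx)=0,\qquad W(\bx)=\sum_{i=1}^k\int V(x_i-z)\,b^\dag(z)b(z)\,dz .
\end{equation}
The bosonic ground state also minimizes the energy without a symmetry constraint. Adding one particle with a constant wave function thus shows that $E_j\le E_{j-1}+\mu$ for $j\le N$, where $\mu=\rho\int V$. Hence $K\ge-k\mu$ on states of $N-k$ particles, and $\|e^{-sK}\|\le C$ there for $s\le\xi^2$.

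For every $k$ and all $\bx$,
\begin{equation}\label{ruelle}
\|\Phi_k(\bx)\|^2\le C_k\rho^k .
\end{equation}
This is a ground-state analogue of Ruelle's bound \cite{Ruelle}.

To prove it, fix a point $x$ and let $\theta(y)=e^{-\mathrm{dist}(x,y)/\xi}$, $\cN_x=\sum_j\theta(x_j)$, and $F_i=\theta^{1/2}(x_i)\cN_x^{k/2}$. We have
\[
\langle F_i\Psi,(H-E_N)F_i\Psi\rangle=\langle|\nabla F_i|^2\rangle,\qquad \sum_i|\nabla F_i|^2\le C_k\xi^{-2}\cN_x^{k+1}.
\]
Bounding the Hamiltonian of the other $N-1$ particles below by $E_N-\mu$, we obtain
\begin{equation}\label{loc}
\sum_i\Big\langle F_i\Psi,\Big[-\Delta_i+\sum_{j\ne i}V(x_i-x_j)\Big]F_i\Psi\Big\rangle\le C_k\rho\,\langle\cN_x^{k+1}\rangle .
\end{equation}

Divide the cube into cells of side $D$, with $\Lambda\rho\le D^{-3}\le2\Lambda\rho$ and $\Lambda$ a large constant. If a cell contains $x_j$, then for any function $F$ on that cell
\[
\int\big[|\nabla F|^2+V(\cdot-x_j)F^2\big]\ge C^{-1}D^{-3}\int F^2 .
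\]
Indeed, the cell contains an octant of the unit ball about $x_j$. Sobolev's inequality $\|F-\bar F\|_6\le C\|\nabla F\|_2$ then bounds the squared mean value $\bar F^2$ by $C$ times the left side. Poincar\'e's inequality controls $F-\bar F$.

Particles that are alone in their cells contribute at most $C\xi^3/D^3$ to $\cN_x$. The left side of Eq.~(\ref{loc}) is therefore at least $C^{-1}\Lambda\rho\,\langle\cN_x^k(\cN_x-C\Lambda\rho\xi^3)\rangle$. Taking $\Lambda$ large gives $\langle\cN_x^{k+1}\rangle\le C_k\rho\xi^3\langle\cN_x^k\rangle$, and so $\langle\cN_x^k\rangle\le C_k(\rho\xi^3)^k$.

Now write $\Psi=e^{-s(H-E_N)}\Psi$ and drop all interactions of the first $k$ particles from the Feynman--Kac formula, a device used in Ref.~\cite{LS06}. This gives $0\le\Phi_k\le e^{-sK}G_s*\Phi_k$ pointwise. At $s=\xi^2$, the inequalities of Jensen and H\"older yield
\[
\|\Phi_k(\bx)\|^2\le C\,(G_s*\|\Phi_k\|^2)(\bx)\le C\xi^{-3k}\langle\cN_{x_1}\cdots\cN_{x_k}\rangle\le C_k\rho^k,
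\]
which is Eq.~(\ref{ruelle}).

Two further formulas will be used repeatedly. Since $K$ commutes with $h_k$, Eq.~(\ref{eqPhi}) implies
\begin{equation}\label{duh}
\Phi_k=e^{-tK}e^{-th_k}\Phi_k-\int_0^te^{-sK}e^{-sh_k}(W\Phi_k)\,ds .
\end{equation}
Also, if $|\kappa(\by)|\le G_s(\by-\bx)$, then
\begin{equation}\label{avg}
\Big\|\int\kappa(\by)W(\by)\Phi_k(\by)\,d\by\Big\|\le C\rho^{k/2}\big[\rho^{1/2}(1+s)^{-3/4}+\rho\big].
\end{equation}
To see this, put the two density operators in the squared norm into normal order. By Eq.~(\ref{ruelle}), the contracted term is at most $C\rho^{k+1}\|v\|_2^2$ and the other term is at most $C\rho^{k+2}\|v\|_1^2$, where $v(z)=\sum_i(G_s*V)(z-x_i)$. The case $s=0$ bounds $W\Phi_k$ itself.

\subsection{Factorization within the healing length}

Let $u_k=\Phi_k/\varphi_k$, so that $c=\|u_2(0)\|^2$. Uniformly for $|\bx|=O(\xi)$,
\begin{equation}\label{fact}
\|u_k(\bx)-u_k(0)\|=o(\rho^{k/2}),\qquad \|u_k(0)\|^2=\rho^k[1+o(1)].
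\end{equation}

We begin with shorter distances. For large $t$ and all $\bx$,
\[
\|e^{-th_k}(\bx,\cdot)-\varphi_k(\bx)G_t(\bx-\cdot)\|_1\le Ct^{-1/4}.
\]
Indeed, by Eq.~(\ref{trans}), switching off $V_k$ after the time $\sqrt t$ changes both the kernel and $\varphi_k$ by $O(t^{-1/4})$. The displacement accumulated up to that time changes the subsequent free Gaussian by $O(t^{-1/4})$ in $L^1$.

Equations (\ref{duh}) and (\ref{avg}) then bound $\|u_k(\bx)-u_k(\by)\|$ by
\[
C\rho^{k/2}\big(t^{-1/4}+|\bx-\by|t^{-1/2}+\rho^{1/2}t^{1/4}+\rho t\big).
\]
With $t=\rho^{-9/10}$ this becomes
\begin{equation}\label{equi}
\|u_k(\bx)-u_k(\by)\|\le C\rho^{k/2}\big(\rho^{1/10}+\rho^{9/20}|\bx-\by|\big).
\end{equation}

Let $B_x=b(G_\tau(\cdot-x))$ with $\tau=\rho^{-4/5}$. By Eq.~(\ref{trans}), $G_\tau*(1-\varphi_k)\le C\tau^{-1/2}$, and so
\begin{equation}\label{smear}
u_k(\bx)=B_{x_1}\cdots B_{x_k}\Psi+o(\rho^{k/2}).
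\end{equation}
The commutators $[B_x,B_y^\dag]$ are $O(\tau^{-3/2})=o(\rho)$. Hence any product of $j$ operators $B$ or $B^\dag$ maps $\Psi$ to a vector of norm $O(\rho^{j/2})$. Since $\|u_1\|^2=\rho$, we also have
\begin{equation}\label{var}
0\le\|(B_0^\dag B_0-\rho)\Psi\|^2=c-\rho^2+o(\rho^2).
\end{equation}

To reach the distance $\xi$ we use the observation of Ref.~\cite{LS02} that short-range correlations exhaust the leading-order energy. Call $f$ admissible if it is real and radial and $\hat f\in C_c^\infty(\mathbb{R}^3\setminus\{0\})$. Then $\gamma=f*\psi$ is admissible too, and
\begin{equation}\label{fgam}
\|b(f)\Psi\|^2=L^{-3}\sum_p\hat f^2(p)\,n_p,\qquad \iint f(x)\gamma(y)\varphi(x-y)\,dx\,dy=\|\gamma\|_2^2 .
\end{equation}
Introduce the vector
\begin{equation}\label{Xi}
\Xi=b(f)\Psi-b^\dag(\gamma)u_2(0).
\end{equation}
Expanding $\|\Xi\|^2\ge0$ and using Eqs.~(\ref{ruelle}) and (\ref{equi}), we get $\|b(f)\Psi\|^2\ge c\|\gamma\|_2^2-o(\rho^2)$.

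Given $\epsilon>0$, choose $f$ with $\hat f^2\le p^2$ and $\|\gamma\|_2^2\ge\int|\nabla\psi|^2-\epsilon$. Let $\hat f$ vanish for $|p|\le p_1$. By Eq.~(\ref{equi}), the interaction energy per volume is $\frac12c\int V\varphi^2+o(\rho^2)$. Dyson's bound in a periodic cube is $E_N/L^3\le4\pi a\rho^2[1+O(\rho^{1/3})]$ \cite{Dyson}. With Eq.~(\ref{two}) we arrive at
\[
L^{-3}\sum_{|p|\le p_1}p^2n_p+(4\pi a-\epsilon)c\le4\pi a\rho^2+o(\rho^2).
\]
In view of Eq.~(\ref{var}), the sum is at most $\epsilon\rho^2+o(\rho^2)$. Since $\epsilon$ is arbitrary, $c=\rho^2[1+o(1)]$. For small $\rho$ we now have
\[
\|u_1(x)-u_1(0)\|^2=L^{-3}\sum_p|e^{ip\cdot x}-1|^2n_p\le2\epsilon\rho^2x^2+Cp_1^{-2}\rho^2 ,
\]
so the left side is $o(\rho)$ for $|x|=O(\xi)$.

We have shown that $(B_x-B_0)\Psi=o(\rho^{1/2})$ and $(B_0^\dag B_0-\rho)\Psi=o(\rho)$. Let $\Omega$ be either of these vectors and $A$ a product of operators $B$ and $B^\dag$. The inequality $\|A\Omega\|^2\le\|\Omega\|\,\|A^\dag A\Omega\|$ shows that the gain $o(1)$ survives multiplication by $A$. We may therefore replace each $B_{x_i}$ in Eq.~(\ref{smear}) by $B_0$. We may also replace each $B_0^\dag B_0$ by $\rho$ in $\|B_0^k\Psi\|^2=\langle(B_0^\dag B_0)^k\rangle+o(\rho^k)$. This proves Eq.~(\ref{fact}).

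\subsection{Localization of the third-order terms}

From now on $u=u_2$. Equations (\ref{eqPhi}) and (\ref{duh}) take the form
\begin{equation}\label{duh2}
\cL u=(K+W)u,\qquad u=e^{-tK}P_tu-\int_0^te^{-sK}P_s(Wu)\,ds .
\end{equation}
We shall show that, to leading order, $u$ varies only when a third particle is nearby.

Let $\Pi^j_\ell$ project onto configurations with fewer than $j$ particles in the ball $|z|<\ell$. A sequence of vectors $\Omega$ will be called \emph{$j$-tight} if
\[
\|\Omega\|=O(\rho^{3/2})\quad\text{and}\quad\lim_{\ell\to\infty}\limsup_{\rho\to0}\rho^{-3/2}\|\Pi^j_\ell\Omega\|=0 .
\]
Vectors with $N-1$ or $N-2$ particles obey the following rules.

(i) An integral of $j$-tight vectors is $j$-tight if $\rho^{-3/2}\|\Omega\|$ has an integrable majorant. This follows from Fatou's lemma.

(ii) For fixed $s$, the operator $e^{-sK}$ preserves $j$-tightness. The configurations selected by $\Pi^j_{2\ell}$ and by $1-\Pi^j_\ell$ are at least $\ell$ apart. The Davies--Gaffney estimate \cite{DG} then gives $\|\Pi^j_{2\ell}e^{-sK}(1-\Pi^j_\ell)\|\le e^{2\mu s-\ell^2/4s}$, whatever the number of particles.

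(iii) Let $\Omega(y)$ be 1-tight for each $y$, with $\|\Omega(y)\|+\sup_z\|b(z)\Omega(y)\|\le\Lambda\rho^{3/2}\jb{y}^{-4}$. Then $\int b^\dag(y)\Omega(y)dy$ is 2-tight, and its norm is at most $C\Lambda\rho^{3/2}$. Indeed, its squared norm is
\[
\int\|\Omega(y)\|^2dy+\iint\langle b(z)\Omega(y),b(y)\Omega(z)\rangle\,dy\,dz .
\]
This proves the bound and allows us to restrict $y$ to a fixed ball. When $\ell$ exceeds the radius of that ball, the projection by $\Pi^2_\ell$ has squared norm $\int\|\Pi^1_\ell\Omega(y)\|^2dy$.

(iv) Let $\Omega$ be $j$-tight. Suppose that $\rho^{-3/2}\|b(z_1)\cdots b(z_j)\Omega\|$ converges boundedly to $|A(z_1,\dots,z_j)|$, and that $\|b(z_1)\cdots b(z_{j+1})\Omega\|\le C\rho^2$. Then $A$ is square integrable and
\[
\rho^{-3}\|\Omega\|^2\to\|A\|_2^2/j! .
\]
To see this, apply $0\le\binom nj-1_{n\ge j}\le(j+1)\binom n{j+1}$ to the number $n$ of particles in the ball. Then let $\rho\to0$, and afterwards $\ell\to\infty$.

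The central estimate is
\begin{equation}\label{key}
\|u(\bx)-u(0)\|\le C\jb{\bx}\rho^{3/2},\qquad u(\bx)-u(0)\ \text{is 1-tight for fixed }\bx .
\end{equation}
For $|\bx|\ge\xi$ the bound follows from Eq.~(\ref{ruelle}). Otherwise we subtract the second formula (\ref{duh2}) at $0$ from the same formula at $\bx$, with $t=\epsilon/\rho$ and $\epsilon\le1$. By Eqs.~(\ref{lip}) and (\ref{avg}), the first term is at most $C\jb{\bx}\rho\,t^{-1/2}$, and the integrand is at most
\[
C\jb{\bx}\big[\rho^{3/2}(1+s)^{-5/4}+\rho^2s^{-1/2}\big].
\]
The choice $\epsilon=1$ gives the bound.

Now fix $\bx$ and $\epsilon$. The difference of the two kernels has zero integral, so in the first term we may replace $u$ by $u-u(0)$. By Eq.~(\ref{fact}), that term is $o(\rho^{3/2})$. The times $s_0\le s\le t$ contribute at most $C\jb{\bx}\rho^{3/2}(s_0^{-1/4}+\epsilon^{1/2})$. The vector $W(\by)u(\by)$ is annihilated by $\Pi^1_\ell$ for large $\ell$, so the contribution of $s\le s_0$ is 1-tight by (i) and (ii). Since $s_0$ and $\epsilon$ are arbitrary, Eq.~(\ref{key}) follows.

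\subsection{The pair distribution function}

We compare $u(\bx)$ with its average $\zeta_t=(P_tu)(0)$. Put $M_t(z)=(P_tM(\cdot,z))(0)$. This function is radial, and Eq.~(\ref{Mbound}) gives $0\le M_t\le C/(|z|+\sqrt t)$. By Eq.~(\ref{fact}),
\begin{equation}\label{bz}
b(z)u(\bx)=[1-M(\bx,z)]\,u_3(0)+o(\rho^{3/2}),\qquad
b(z)\zeta_t=[1-M_t(z)]\,u_3(0)+o(\rho^{3/2})
\end{equation}
for $|\bx|,|z|=O(\xi)$ and $t\le\xi^2$.

\subsubsection{The energy of the remaining gas}

Let $\sigma(t)=\langle\zeta_t,K\zeta_t\rangle$. For fixed $t\ge1$,
\begin{equation}\label{sigma}
\limsup_{\rho\to0}\,|\rho^{-3}\sigma(t)+16\pi a|\le Ct^{-1/2}.
\end{equation}

Indeed, Eq.~(\ref{duh2}) gives $K\zeta_t=\dot\zeta_t-\omega_t$, where $\omega_t=(P_tWu)(0)$, and
\[
\dot\zeta_t=e^{-\xi^2K}(\dot P_{t+\xi^2}u)(0)-\int_0^{\xi^2}e^{-sK}(\dot P_{t+s}Wu)(0)\,ds .
\]
For $1\le t\le\xi^2$, Eqs.~(\ref{gauss}) and (\ref{avg}) then yield
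\begin{equation}\label{Kz}
\|\dot\zeta_t\|+\|K\zeta_t\|\le C\big[\rho^{3/2}t^{-3/4}+\rho^2\ln(2/\rho t)\big].
\end{equation}
Integrating $\dot\sigma=2\langle\dot\zeta_t,K\zeta_t\rangle$ up to $t_1=\epsilon/\rho$, we find $|\sigma(t)-\sigma(t_1)|\le C\rho^3(t^{-1/2}+\epsilon^{1/2})$.

The kernel $\dot P_{t_1}$ has zero integral, so $\dot\zeta_{t_1}=o(\rho^2)$ by Eq.~(\ref{fact}). Thus $\sigma(t_1)=-\langle\zeta_{t_1},\omega_{t_1}\rangle+o(\rho^3)$, and Eq.~(\ref{bz}) gives
\[
-\rho^{-3}\sigma(t_1)=\iint P_{t_1}(0,\by)\,w(\by,z)[1-M(\by,z)][1-M_{t_1}(z)]\,dz\,d\by+o(1).
\]
Here $M_{t_1}\to0$ uniformly. Further, $\int w(1-M)dz=U_3(0,r)/\varphi(r)$ with $r=y_1-y_2$, and this tends to $16\pi a$ as $|r|\to\infty$ by Eq.~(\ref{U3}). The right side therefore tends to $16\pi a$. Letting $\epsilon\to0$ proves Eq.~(\ref{sigma}).

\subsubsection{The radial equation}

Fix $t\ge1$ and define
\[
Z(\bx)=\rho^{-3}\langle\zeta_t,u(\bx)\rangle-\frac{\eta(r)}{\varphi(r)},\qquad
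Y(\bx)=\rho^{-3}\|u(\bx)-\zeta_t\|^2-J(r)-\int(M_0-M_t)^2dz .
\]
Then, with a constant independent of $\bx$,
\begin{equation}\label{split}
\rho^{-3}\|u(\bx)\|^2-d(r)=2Z(\bx)+Y(\bx)+\mathrm{const}.
\end{equation}
At fixed $t$ both $Y$ and $\cL Z$ are $O_*(1)$ uniformly in $\rho$, and
\begin{equation}\label{small}
\limsup_{\rho\to0}\big(|Y|+|\cL Z|\big)=O_*(t^{-1/4}).
\end{equation}

For $Y$, Eqs.~(\ref{key}) and (\ref{bz}) with rules (i) and (iv) give $\rho^{-3}\|u-\zeta_t\|^2\to\int(M-M_t)^2dz$. By Eq.~(\ref{shift}), $Y$ tends to $-2\lim_\ell\int_{|z|<\ell}(M-M_0)M_t\,dz$. The gradient term of Eq.~(\ref{Masym}) is odd in $z$ and drops out. What remains is $O_*(\int\jb{z}^{-5/2}M_t\,dz)=O_*(t^{-1/4})$.

For $Z$, we use Eq.~(\ref{duh2}) to write
\[
\cL\langle\zeta_t,u\rangle=\sigma(t)+\langle K\zeta_t,u-\zeta_t\rangle+\langle\zeta_t,Wu\rangle .
\]
By Eq.~(\ref{key}), $\|u-\zeta_t\|\le C\rho^{3/2}(\jb{\bx}+\sqrt t)$. With Eq.~(\ref{Kz}), the middle term is $\rho^3O_*(t^{-1/4})$ for small $\rho$. The last term, divided by $\rho^3$, is bounded and tends to $\int w(1-M)(1-M_t)dz$. Finally, Eq.~(\ref{eta}) says that $\cL(\eta/\varphi)=-16\pi a+\int w(1-M)dz$. Together with Eq.~(\ref{sigma}), this proves Eq.~(\ref{small}) and the stated bounds.

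Let a bar denote the average over the directions of $r$ and over $X$, the latter with a fixed smooth weight of compact support. The left side of Eq.~(\ref{split}) does not depend on $X$, so $\Delta_XZ=-\frac12\Delta_XY$. Hence
\[
\cL_r\bar Z=\overline{\cL Z}+\tfrac14\overline{\Delta_XY},
\]
where the last Laplacian can be moved onto the weight. The regular radial solution satisfies
\[
\bar Z(r)-\bar Z(0)=\int_0^{|r|}\frac{dr_1}{2r_1^2\varphi^2(r_1)}\int_0^{r_1}r_2^2\,\varphi^2(r_2)\,(\cL_r\bar Z)(r_2)\,dr_2 .
\]
We average Eq.~(\ref{split}) and subtract its value at $r=0$, where $d(0)=0$:
\[
\rho^{-3}\big[\rho^2g(r)/\varphi^2(r)-c\big]-d(r)=2[\bar Z(r)-\bar Z(0)]+\bar Y(r)-\bar Y(0).
\]
At $t=1$ the right side is $O_*(1)$. By Eq.~(\ref{small}) and Fatou's lemma, the upper limit of its modulus is $O_*(t^{-1/4})$. The left side does not depend on $t$, and Eq.~(\ref{goalg}) is proved.

\subsection{The momentum distribution}

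\subsubsection{The remainder vector}

Let $f$ be admissible. We first show that the vector $\Xi$ of Eq.~(\ref{Xi}) is 2-tight.

Put $f_s=e^{s\Delta}f$ and $\gamma_s=e^{s\Delta}\gamma$. Their Schwartz seminorms decay exponentially in $s$, and $2\Delta\gamma_s=f_s*(V\varphi)$. Equation (\ref{eqPhi}) and the commutation relations give
\begin{gather*}
(\Delta_x-K)\Phi_1(x)=\int(V\varphi)(x-y)\,b^\dag(y)\,u(x,y)\,dy,\\
Kb^\dag(\gamma_s)=\int b^\dag(y)\big\{-\Delta\gamma_s(y)+\gamma_s(y)[W(y)+K]\big\}dy .
\end{gather*}
We differentiate $e^{-sK}[b(f_s)\Psi-b^\dag(\gamma_s)\zeta_1]$ with respect to $s$. For small $\rho$ this vector vanishes as $s\to\infty$, because $\|e^{-sK}\|\le e^{\mu s}$. Thus
\begin{gather*}
b(f)\Psi-b^\dag(\gamma)\zeta_1=-\int_0^\infty ds\,e^{-sK}\int b^\dag(y)\,\Omega_s(y)\,dy,\\
\Omega_s(y)=\int f_s(x)(V\varphi)(x-y)\,[u(x,y)-\zeta_1]\,dx+\gamma_s(y)[W(y)+K]\zeta_1 .
\end{gather*}
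The vectors $u(x,y)-\zeta_1$, $W(y)\zeta_1$, and $K\zeta_1=(\dot P_1[u-u(0)])(0)-\omega_1$ are 1-tight. By Eq.~(\ref{ruelle}), $b(z)$ maps each of them to a vector of norm at most $C\rho^{3/2}$.

Rule (iii) therefore applies to $\Omega_s$ with $\Lambda=Ce^{-s/C}$. Rules (ii) and (i) show that the integral over $s$ is 2-tight. Rule (iii) also applies to $b^\dag(\gamma)[\zeta_1-u(0)]$, so $\Xi$ is 2-tight.

Now let $T(y,z)=\int f(x)\psi_3(x,y,z)dx$. Since $\int f=0$,
\begin{equation}\label{fphi}
\int f(x)\varphi(x-y)\,dx=\gamma(y),\qquad \int f(x)\varphi_3(x,y,z)\,dx=\gamma(y)+\gamma(z)+T(y,z).
\end{equation}
Commuting the annihilation operators through $b^\dag(\gamma)$ and using Eq.~(\ref{fact}), we find
\[
b(y)b(z)\Xi=A(y,z)\,u_3(0)+o(\rho^{3/2}),\qquad A=T+\gamma(y)M_0(z)+\gamma(z)M_0(y).
\]
Three annihilation operators map $\Xi$ to a vector of norm $O(\rho^2)$. By rule (iv), $\rho^{-3}\|\Xi\|^2\to\frac12\iint A^2$.

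\subsubsection{Evaluation of the limit}

The definition of $\Xi$, Eq.~(\ref{fgam}), and the relation $2\langle u(0),u\rangle-c=\|u\|^2-\|u-u(0)\|^2$ give the identity
\[
\|b(f)\Psi\|^2=\|\Xi\|^2-\|b(\gamma)u(0)\|^2+\iint f(x)\gamma(y)\varphi(x-y)\big[\|u(x,y)\|^2-\|u(x,y)-u(0)\|^2\big]dx\,dy .
\]
Only the angular average of $\|u\|^2$ enters, because $f*\gamma$ is radial. We apply Eqs.~(\ref{goalg}), (\ref{key}), and (\ref{bz}), rule (iv), and dominated convergence. With $\int\gamma=0$, the result is
\begin{equation}\label{lim}
\frac{\|b(f)\Psi\|^2-c\|\gamma\|_2^2}{\rho^3}\to\frac12\iint A^2-\Big(\int\gamma M_0\Big)^2+\iint f\gamma\varphi\Big[d-\int(M-M_0)^2dz\Big].
\end{equation}
Here $f\gamma\varphi$ stands for $f(x)\gamma(y)\varphi(x-y)$, and $M=M((x,y),z)$.

The integrals converge absolutely. We may therefore restrict them to $|y-z|<\ell$, which we mark by a subscript, and let $\ell\to\infty$ at the end. Expanding the first square gives
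\[
\frac12\iint_\ell A^2=\frac12\iint_\ell T^2+2\iint_\ell T\gamma(y)M_0(z)+\iint_\ell\gamma^2(y)M_0^2(z)+\Big(\int\gamma M_0\Big)^2+o(1).
\]
By Eq.~(\ref{fphi}), $\int f(x)\varphi(x-y)M\,dx=-\gamma(z)-T(y,z)$. With Eq.~(\ref{shift}) and $\int\gamma=0$, the second square gives
\[
\iint f\gamma\varphi\int_\ell(M-M_0)^2=\|\gamma\|_2^2I_\ell+\iint f\gamma\varphi J+2\iint_\ell T\gamma(y)M_0(z)+\iint_\ell\gamma^2(y)M_0^2(z)+o(1).
\]
The common terms cancel. By Eq.~(\ref{ddef}), the right side of Eq.~(\ref{lim}) equals
\[
2\iint f(x)\gamma(y)\eta(x-y)\,dx\,dy+\lim_{\ell\to\infty}\Big[\frac12\iint_\ell T^2-\|\gamma\|_2^2I_\ell\Big].
\]
Plancherel's theorem in the variable $(y+z)/2$ gives $\iint_\ell T^2=(2\pi)^{-3}\int dp\,\hat f^2\int_{|r|<\ell}\Theta^2dr$. Since $\hat\gamma=\hat f\hat\psi$, the last expression is $(2\pi)^{-3}\int\hat f^2R\,dp$.

This proves Eq.~(\ref{goaln}) for the test functions $\hat f^2$. A general real $\chi$ equals $\frac14[(\chi+\chi_1)^2-(\chi-\chi_1)^2]$, where $\chi_1$ is a radial test function equal to one on the support of $\chi$. The proof of the theorem is complete.

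\section{Conclusion}

In the ground state of a dilute repulsive Bose gas, the finite-range form of Tan's theorem follows from the many-body Schr\"odinger equation, with an error of order $\rho^3$. At fixed momentum or distance, all larger density corrections enter through the contact alone.

This accuracy is optimal for every potential considered. The next term is given by Eqs.~(\ref{mainn}) and (\ref{maing}) and requires only the three-body solution at zero energy. At the same order $\partial E/\partial a$ acquires a dependence on the way the potential is varied, through the number $\bar d$.

The theorem is restricted to the homogeneous gas at zero temperature and to bounded non-negative potentials. It describes $n_p$ averaged over a fixed shell of momenta, which may be arbitrarily thin. Hard cores, attractive tails, traps, and positive temperatures are not covered by the present proof.

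\end{document}
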